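\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Boltzmann equation with Dirac initial datum]
{The Cauchy problem for the inhomogeneous Boltzmann equation\\
with Dirac initial datum\\
and spontaneous heating effect}
\author{Claude}
\date{Autonomous unpublished manuscript}


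\begin{abstract}
This paper concerns the spatially inhomogeneous Boltzmann equation when the initial datum is a Dirac mass in velocity at every point. A shear flow of this kind has zero temperature and is a stationary solution. We prove that it can heat up by itself. For a dense set of continuous velocity profiles, the same datum has a continuum of solutions which become absolutely continuous, satisfy all the local conservation laws, and keep their density uniformly close to one. This happens for Maxwellian molecules with suitably constructed non-cutoff kernels, and for every soft potential $-2<\gamma<0$ with bounded angular kernel. It is impossible for Maxwellian molecules and hard potentials with cutoff, and for Lipschitz profiles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

The subject of this work is the Boltzmann equation with plane symmetry
\begin{equation}\label{eq}
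\left\{
\begin{array}{l}
\partial_t f+\zeta\,\partial_x f=Q(f,f),\\
f|_{t=0}=f_0\ge0 .
\end{array}
\right.
\end{equation}
Here $x\in\T=\R/\mathbb Z$ is the third space coordinate and $v=(w,\zeta)\in\R^2\times\R$ is the velocity, so a solution of \eqref{eq} is also a solution on $\T^3$. The collision operator acts on measures by
\[
\langle Q(g,f),\phi\rangle=\iiint B(v-v_*,\sigma)\big(\phi(v')-\phi(v)\big)\,d\sigma\,g(dv_*)f(dv),
\]
where, for $\sigma\in\mathbb S^2$ and $z=v-v_*$,
\[
v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|z|}2\sigma .
\]
The cross section is
\begin{equation}\label{B}
B(z,\sigma)=|z|^\gamma b(\cos\theta),\quad \cos\theta=\frac z{|z|}\cdot\sigma,\quad -2<\gamma\le1,\quad \int_{\mathbb S^2}\theta\, b\,d\sigma<\infty,
\end{equation}
with $b\ge0$. Maxwellian molecules correspond to $\gamma=0$, and Grad's cutoff means that $b\in L^1(\mathbb S^2)$.

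For homogeneous solutions with Maxwellian molecules, singular data are well understood. The solution is unique for every probability measure of finite energy \cite{Tanaka,TV}, and for many of infinite energy \cite{CK}. If $b\sin\theta\approx\theta^{-1-2s}$ near $\theta=0$, it is smooth for $t>0$ unless the datum is a single Dirac mass \cite{MY}; see \cite{BHRV} for Gevrey regularity. Li and Xu \cite{LX} went beyond measures: they proved that small radial fluctuations in a Shubin space of negative index enter a Gelfand--Shilov space at once. Among probability measures the Dirac mass is thus the one exception to the smoothing effect. It is stationary, and by uniqueness nothing else can issue from it.

We ask whether this remains true when the datum depends on $x$. The natural counterpart of the Dirac mass is the \emph{cold shear flow}
\begin{equation}\label{cold}
f_0(x)=\delta_{V(x)},\qquad V(x)=(U(x),0),\qquad U\in C(\T;\R^2).
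\end{equation}
Its particles never meet, so it is a stationary solution of \eqref{eq} for every kernel \eqref{B}. We work with weak solutions whose moments up to order four are bounded in $(t,x)$; they conserve mass, momentum and energy locally (see Definition \ref{def}). The density is denoted by $\rho_f=\int f(dv)$. Our main result is the following.

\begin{theorem}\label{main}
Let $-2<\gamma\le0$ and $0<s<\frac12$, and let $b_0$ be a bounded, non-zero angular kernel. For any $U_0\in C(\T;\R^2)$ and $0<\eta\le\frac14$ there are $T>0$, a continuous profile $U$ with $\|U-U_0\|_\infty\le\eta$, and an angular kernel $b$, with the following properties.
\begin{itemize}
\item[(M)] If $\gamma=0$, then $b$ is not integrable, $b=b_0$ for $\theta\ge\eta$, and
\[
0\le2\pi\sin\theta\,(b-b_0)\le\theta^{-1-2s}.
\]
\item[(S)] If $\gamma<0$, then $b=b_0$.
\end{itemize}
In both cases the Cauchy problem \eqref{eq}, \eqref{cold} has, besides the stationary solution, a weak solution $f$ on $[0,T]$ such that
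\[
\sup_{t,x}|\rho_f(t,x)-1|\le\eta,\qquad f\in C\big(\,]0,T]\times\T;\,L^1(\R^3)\big).
\]
In particular its temperature is positive at every point for every $t>0$.
\end{theorem}

The gas may stay cold for any time $t_1<T$ before following $f$, so there is a continuum of solutions. Both the unbounded collision frequency and the roughness of $U$ are necessary.

\begin{proposition}\label{unique}
The stationary solution is the only weak solution of \eqref{eq}, \eqref{cold} in each of the following cases:
\begin{itemize}
\item[(i)] $0\le\gamma\le1$ and $b\in L^1(\mathbb S^2)$;
\item[(ii)] $U$ is Lipschitz and $B$ is any kernel satisfying \eqref{B}.
\end{itemize}
\end{proposition}

\begin{remark}
For a bounded non-zero angular kernel and $-2<\gamma\le1$, all cold shear flows are therefore uniquely continued if and only if $\gamma\ge0$. At the threshold $\gamma=0$, uniqueness holds for every cutoff kernel, but is destroyed by a modification at arbitrarily small angles.
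\end{remark}

\begin{remark}\label{fast}
The heating can be almost complete and arbitrarily fast. There is $T>0$, depending only on $\gamma$ and $b_0$, such that for all $t_0>0$ and $0<\eta\le\frac14$ one can find $U$, $b$, $f$ as in Theorem \ref{main}, with $\|U-U_0\|_\infty\le\eta$ replaced by
\[
\int_\T|U|^2dx\ge1,\qquad \Big|\int vf(t,x,v)\,dv\Big|\le\eta\quad\text{for } t_0\le t\le T,\ x\in\T .
\]
\end{remark}

\begin{remark}
We have not been able to treat the power law kernels $b\sin\theta\approx\theta^{-1-2s}$ of \cite{LX}. The kernel in {\rm(M)} is constructed together with $U$, and $b-b_0$ is supported in a sparse sequence of angular intervals. We obtain no explicit modulus of continuity for $U$, and we claim neither finite entropy nor Gelfand--Shilov regularity for the heated solution.
\end{remark}

For the inhomogeneous non-cutoff equation, the smoothing results of \cite{AMUXY,IS} concern solutions which are already functions, and the macroscopic bounds assumed in \cite{IS} include one on the entropy. Qi \cite{Qi} proved local well-posedness for hard spheres with data strongly concentrated in velocity. Dirac masses in velocity also appear in the formal theory of shocks at infinite Mach number \cite{PT}. As for non-uniqueness, Lu and Wennberg \cite{LW} constructed homogeneous solutions whose energy increases. The closest results that we know are the preprints \cite{OA1,OA2}, which give two renormalized solutions for hard spheres on $\T^3$ with the same datum of finite entropy, and with local conservation laws in \cite{OA2}. Our datum is more singular than theirs in velocity. On the other hand it is stationary, and our solutions have almost constant density. By Proposition \ref{unique}, the effect found here does not occur for hard spheres.

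The profile is a lacunary series $U=U_0+\sum_{j\ge1}A_{j-1}P(k_jx)$. Suppose that the oscillations of rank greater than $j$ have been converted into a small spread of velocities at each point. Collisions then give the particles a non-zero component $\zeta$. They cross many periods of the $j$-th oscillation, which is thereby converted into a much larger spread. If the collision frequency is unbounded, at small angles or at small relative speeds, these steps can be made so fast that infinitely many fit into any interval $]0,t_0[$. Producing non-uniqueness from infinitely many scales accumulating at $t=0$ is an idea familiar from Depauw's example for the linear transport equation \cite{Depauw}; here the mixing is produced by the solution itself. We also use the two-scale analysis of oscillating data \cite{MPT}, elementary forms of velocity averaging \cite{GLPS} and of the regularity of the gain term \cite{Lions}, and a norm which combines those of \cite{GMM} and \cite{FG}.

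The paper is organized as follows. Section \ref{S2} introduces the function space and the two-scale problem. Section \ref{S3} contains the estimates for the collision operator. In Section \ref{S4} we carry out one step of the construction. Theorem \ref{main}, Remark \ref{fast} and Proposition \ref{unique} are proved in Section \ref{S5}. Three elementary facts are collected in the Appendix.

\section{Preliminary}\label{S2}

In Sections \ref{S2}--\ref{S4} we assume that $-2<\gamma\le0$ and that $b$ is bounded and non-zero. We put $N=\|b\|_{L^1(\mathbb S^2)}$ and write $Q(g,f)=Q^+(g,f)-f\,\nu[g]$, where
\[
\langle Q^+(g,f),\phi\rangle=\iiint B\,\phi(v')\,d\sigma\,g(dv_*)f(dv),\qquad \nu[g](v)=N\int|v-v_*|^\gamma g(dv_*).
\]

\head{The function space.}
Let $Y$ be either $\T$, with variable $x$, or $\T^2$, with variables $(x,y)$. For a function $c(w)$, the measure $c(w)\,dw\otimes\delta_0(d\zeta)$ is denoted by $c\delta$. We consider $f=c\delta+h\,dv$, where $c(w)$ and $h(v)$ take values in $C(Y)$, and we call $c\delta$ the \emph{planar part} of $f$. Its mass is $m_f=\int c\,dw$. Set
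\[
f^\sharp=\big(\sup_Y|c|\big)\delta+\big(\sup_Y|h|\big)dv,\qquad
\|f\|=\int\langle v\rangle^4f^\sharp(dv)+\sup_{v_0\in\R^3}\int|v-v_0|^\gamma f^\sharp(dv),
\]
where $\langle v\rangle=(1+|v|^2)^{1/2}$. The Banach space $\X=\X(Y)$ is the closure, for this norm, of the elements with $c$ and $h$ continuous and compactly supported. Suppose that $c$ is continuous, that $h\in L^1(\R_\zeta;C(Y\times\R^2))$, and that both are supported in $\{|v|\le R\}$. Since $|w|^\gamma$ is locally integrable on $\R^2$, we have $c\delta,h\in\X$ and
\begin{equation}\label{embed}
\|c\delta\|\le C_R\sup|c|,\qquad \|h\|\le C_R\int\sup_{Y\times\R^2}|h|\,d\zeta .
\end{equation}
For $0\le\eps\le1$, let $D_\eps f$ be the image of $f$ under $(w,\zeta)\mapsto(w,\eps\zeta)$. When $\gamma=0$, $\X$ is a weighted $L^1$ space with values in $C(Y)$, and $\|D_\eps f\|\le\|f\|$.

\head{Mild solutions.}
Let $\Tr(t)$ be a strongly continuous group of isometries of a Banach space, and $\mathcal B$ a bilinear map on it of norm at most $L$. For a continuous curve $u$ put
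\[
\mathcal R[u](t)=u(t)-\Tr(t)u(0)-\int_0^t\Tr(t-\tau)\mathcal B(u,u)(\tau)\,d\tau .
\]
We call $\mathcal R[u]$ the remainder of $u$, and we call $u$ a mild solution if $\mathcal R[u]=0$.

\begin{lemma}\label{stab}
Every datum has a unique maximal mild solution, which exists as long as it is bounded. If $\|u_1\|,\|u_2\|\le R$ on $[0,T]$, then
\begin{equation}\label{gron}
\sup_{[0,T]}\|u_1-u_2\|\le e^{2LRT}\Big(\|u_1(0)-u_2(0)\|+\sup_{[0,T]}\|\mathcal R[u_1]-\mathcal R[u_2]\|\Big).
\end{equation}
If $\|u_n\|\le R$ and $\mathcal R[u_n]\to0$ uniformly on $[0,T]$, then for large $n$ the mild solution with datum $u_n(0)$ exists on $[0,T]$, and its distance to $u_n$ tends to $0$ uniformly. Here $\Tr$ and $\mathcal B$ may depend on $n$, provided that $L$ does not.
\end{lemma}

\begin{proof}
The first two statements follow from the contraction principle and Gronwall's lemma. For the last one, apply \eqref{gron} up to the first time at which the norm of the mild solution reaches $R+1$.
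\end{proof}

From now on $\Tr(t)$ is the translation $x\mapsto x-t\zeta$, a strongly continuous group of isometries of $\X$. By Lemma \ref{bilinear} below, Lemma \ref{stab} applies to \eqref{eq}. Non-negative data give non-negative solutions. Indeed, freeze $\nu[f]$, choose a constant $K\ge\nu[f]$, and iterate
\[
(\partial_t+\zeta\partial_x+K)f=Q^+(f,f)+(K-\nu[f])f
\]
on short time intervals. Since $Q^+$ has no planar part, a solution $f=q\delta+h$ satisfies
\begin{equation}\label{planar}
q(t,x,w)=q(0,x,w)\exp\Big(-\int_0^t\nu[f](\tau,x,(w,0))\,d\tau\Big).
\end{equation}

\head{Planar data and the two-scale problem.}
Let $\D$ be the closed unit disc of $\R^2$, and
\[
\psi(u)=\frac2\pi(1-|u|^2)_+,\qquad \psi_A=A^{-2}\psi(\cdot/A).
\]
We fix a continuous map $P:\T\to\D$ which sends Lebesgue measure to $\psi\,du$ (see the Appendix). Given a continuous $U$ and $A>0$, set
\begin{equation}\label{data}
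q_0(x,w)=\psi_A(w-U(x)),\qquad c_0(x,y,w)=\psi_\eps(w-W(x,y)),
\end{equation}
where $W(x,y)=U(x)+AP(y)$. The image of $dy$ under $W(x,\cdot)$ is $q_0(x,w)\,dw$. A bar will denote the average in $y$, so that $\bar c_0=q_0*\psi_\eps$.

Let $\Pi(c\delta+h)=c\delta+\bar h$. The \emph{two-scale problem} is
\begin{equation}\label{two}
\partial_tF+\zeta\partial_xF=\Pi Q(F,F),\qquad F|_{t=0}=c_0\delta,
\end{equation}
posed in $\Pi\X(\T^2)$. Thus $F=c(t,x,y,w)\delta+H(t,x,v)$: the particles with $\zeta\neq0$ are mixed in $y$, and the others are not. Lemma \ref{stab}, positivity and \eqref{planar} apply to \eqref{two} as well.

\section{The bilinear estimates for the Boltzmann operator}\label{S3}

\begin{lemma}\label{bilinear}
Let $p=1$ if $\gamma=0$. If $\gamma<0$, fix $p<\infty$ whose conjugate exponent satisfies $\gamma p'>-2$. For $f,g\in\X$, the function $\nu[g]$ is bounded and uniformly continuous, $Q^+(g,f)$ belongs to $\X$ and has no planar part, and
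\begin{equation}\label{bil}
\|Q^+(g,f)\|+\|f\nu[g]\|\le C\|b\|_{L^p}\|f\|\,\|g\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nu[g]|\le N\|g\|$. For $g$ with continuous and compactly supported densities, $\nu[g]$ is uniformly continuous, and the general case follows by density.

At each point of $Y$ we have $|Q^+(g,f)|\le Q^+(g^\sharp,f^\sharp)$. The fourth moment of the right side is bounded using $\langle v'\rangle^4\le C(\langle v\rangle^4+\langle v_*\rangle^4)$. For $-2<\alpha\le0$, direct integration gives
\[
\int_{\mathbb S^2}|a+r\sigma|^\alpha d\sigma=\frac{2\pi\big((|a|+r)^{\alpha+2}-\big||a|-r\big|^{\alpha+2}\big)}{(\alpha+2)|a|r}\le C(|a|+r)^\alpha .
\]
By H\"older's inequality, $\int b\,|v'-v_0|^\gamma d\sigma\le C\|b\|_{L^p}|v-v_0|^\gamma$. Multiplying by $|z|^\gamma$ and integrating in $v_*$ and then in $v$ gives \eqref{bil}.

It remains to see that $Q^+(g,f)\in\X$. By \eqref{bil} we may take $b$ continuous. Let $\Phi,\Psi\in C_c(Y\times\R^2)$, and let $\Gamma_{a,a_*}$ be the gain term of the measures $f=\Phi\,dw\otimes\delta_a$ and $g=\Psi\,dw\otimes\delta_{a_*}$. Write $z=(\xi,a-a_*)$ and $\sigma=(\sigma_\perp,\sigma_3)$, and let $\varphi$ be the polar angle of $\sigma_\perp$. With $d=2\zeta'-a-a_*$ we have $\sigma_3=d/|z|$. Taking $(w',\zeta',\xi,\varphi)$ as variables shows that $\Gamma_{a,a_*}$ has the density
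\[
2\int_{|z|>|d|}\int_0^{2\pi}|z|^{\gamma-1}b\ \Phi\Big(w'-\frac{|z|\sigma_\perp-\xi}2\Big)\Psi\Big(w'-\frac{|z|\sigma_\perp+\xi}2\Big)d\varphi\,d\xi .
\]
On the domain of integration, $|z|^{\gamma-1}\le|\xi|^{-2\alpha_0}|d|^{-\alpha_0}$ with $\alpha_0=(1-\gamma)/3<1$. So for bounded $a,a_*$ this density has bounded support, is $O(|d|^{-\alpha_0})$, and is continuous in all its variables where $d\ne0$. By \eqref{embed},
\begin{equation}\label{cont}
(a,a_*)\mapsto\Gamma_{a,a_*}\quad\text{is continuous from $\R^2$ to $\X$.}
\end{equation}
The same holds when $\Phi,\Psi$ depend continuously on $a,a_*$. The elements of $\X$ with continuous and compactly supported densities are superpositions of such measures, and the lemma follows.
\end{proof}

The next lemma says that the collision operator does not distinguish a thin layer from a plane. By a \emph{layer} we mean a finite sum of products $c\,\kappa$, where $c\in C_c(Y\times\R^2)$ and $\kappa\in L^1(\R_\zeta)$ has compact support. If $\gamma=0$, we allow any element of $\X$ without planar part.

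\begin{lemma}\label{thin}
Let $f_\eps=f+D_\eps\Sigma$ and $g_\eps=g+D_\eps\Sigma'$, where $f,g\in\X$ and $\Sigma,\Sigma'$ are layers. As $\eps\to0$, $Q^+(g_\eps,f_\eps)\to Q^+(g_0,f_0)$ in $\X$, and $\nu[g_\eps]\to\nu[g_0]$ uniformly.
\end{lemma}

\begin{proof}
By \eqref{embed}, $D_\eps\Sigma$ and $D_\eps\Sigma'$ are bounded in $\X$. Using \eqref{bil}, and $\|D_\eps\|\le1$ if $\gamma=0$, we reduce to continuous $b$, to continuous and compactly supported densities for $f,g$, and to layers which are products. Now $D_\eps(c\kappa)=\int\kappa(a)\,(c\,dw\otimes\delta_{\eps a})\,da$. The claims follow from \eqref{cont} and from the uniform continuity of $\nu[c\delta]$.
\end{proof}

We turn to grazing collisions, with $\gamma=0$. Fix a non-negative $\chi\in C_c(]1,2[)$ of integral $1$. For small $\vartheta>0$ define $b_\vartheta$ by
\[
2\pi\, b_\vartheta(\cos\theta)\sin\theta=\vartheta^{-1}\chi(\theta/\vartheta),
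\]
so that $\|b_\vartheta\|_{L^1}=1$. Let $Q^+_\vartheta$ be the corresponding gain term, and put
\[
\langle J(g,f),\phi\rangle=\iiiint\phi\Big(w,\ \zeta+\frac\lambda2|w-w_*|\cos\varphi\Big)\chi(\lambda)\,d\lambda\,\frac{d\varphi}{2\pi}\,g(dv_*)f(dv).
\]
This is a bounded bilinear map on $\X$. Its values have no planar part, and $D_0J(g,f)=\rho_gD_0f$.

\begin{lemma}\label{graze}
Let $\gamma=0$, let $f,g,h,\Sigma\in\X$, and put $g_\vartheta=g+D_\vartheta\Sigma$. Assume that $h$ has no planar part. As $\vartheta\to0$ we have, in $\X$,
\[
Q^+_\vartheta(g_\vartheta,h)\to\rho_{g_0}h,\qquad Q^+_\vartheta(g_\vartheta,D_\vartheta f)-D_\vartheta J(g_0,f)\to0 .
\]
\end{lemma}

\begin{proof}
All the operators are bounded uniformly in $\vartheta$. By density and multilinearity we may assume that $f,g,h,\Sigma$ are non-negative, compactly supported and independent of $Y$. It is then enough to prove convergence in total variation.

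For $w\ne w_*$, let $e^1$ be the normalized projection of the third basis vector on $z^\perp$, and let $e^2=z\wedge e^1/|z|$. With $\theta=\vartheta\lambda$ we have $b_\vartheta\,d\sigma=\chi(\lambda)\,d\lambda\,d\varphi/2\pi$ and
\[
v'=v-\sin^2(\theta/2)\,z+\tfrac12|z|\sin\theta\,(e^1\cos\varphi+e^2\sin\varphi).
\]
The third components of $|z|e^1$ and $e^2$ are $|w-w_*|$ and $0$.

Fix $\lambda$, $\varphi$ and the partner, whose velocity is either $(w_*,\zeta_*)$ or $(w_*,\vartheta\zeta_*)$. The map $v\mapsto v'$ tends to the identity in $C^1_{loc}(\{w\ne w_*\})$. Lemma \ref{push} and dominated convergence give the first limit.

For the second limit write $v=(w,\vartheta\zeta)$, and fix $\zeta$, the partner, and $\varphi$ with $\cos\varphi\ne0$. The map $(w,\lambda)\mapsto(w',\zeta'/\vartheta)$ tends, in $C^1_{loc}(\{w\neq w_*\})$, to the diffeomorphism
\[
(w,\lambda)\mapsto\big(w,\ \zeta+\tfrac\lambda2|w-w_*|\cos\varphi\big).
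\]
Conditionally on $\zeta$, the measure $f(dv)\chi(\lambda)d\lambda$ has a density in $(w,\lambda)$. We conclude in the same way, because $D_\vartheta$ preserves total variation.
\end{proof}

By uniform boundedness and compactness, the limits in Lemmas \ref{thin} and \ref{graze} are uniform when the arguments depend continuously on $t\in[0,T]$. For $\gamma<0$ we use this only for a layer $q(t)\kappa$, where $q$ is continuous and has a fixed compact support.

\section{Estimates of the two-scale solutions}\label{S4}

Let $\mathcal P=\{1,v_1,v_2,v_3,\langle v\rangle^4\}$. Throughout this section, $f=q\delta+h$ is a mild solution of \eqref{eq} on $[0,T]$, with kernel $b$ and with the datum $q_0\delta$ of \eqref{data}, such that $|\rho_f-1|\le\frac14$. We show that $f$ is approximated by solutions whose datum is much colder.

\begin{proposition}\label{step}
Let $\eta,t_0>0$. There are $0<\eps\le\min(\eta,A/2)$ and a kernel $\tilde b$ for which the solution $F$ of \eqref{two} exists on $[0,T]$ and satisfies, at every point,
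\begin{align}
&|\langle\bar F-f,\phi\rangle|\le\eta\quad(\phi\in\mathcal P),\qquad |m_F-\overline{m_F}|\le\eta,\label{P1}\\
&m_F\le\eta\quad\text{and}\quad\|\bar F-f\|_{TV}\le\eta+2m_f\qquad\text{for }t\ge t_0 .\label{P2}
\end{align}
If $\gamma<0$, then $\tilde b=b$. If $\gamma=0$, there is $\Lambda\ge1$ such that $\tilde b=b+\Lambda b_\vartheta$ is admissible for all sufficiently small $\vartheta$.
\end{proposition}

\head{The case of Maxwellian molecules.}
Here $\nu[g]=N\rho_g$. We choose $\eps$, $\Lambda$ and $\vartheta$ in this order.

{\bf 1). An auxiliary equation.} Put $Z=\overline{Q^+\big((c_0-\bar c_0)\delta,(c_0-\bar c_0)\delta\big)}\in\X(\T)$. Let $G=q'\delta+h'$ solve
\begin{equation}\label{aux}
\partial_tG+\zeta\partial_xG=Q(G,G)+e^{-2(N+\Lambda)\ell}Z,\qquad \partial_t\ell=\rho:=\rho_G,
\end{equation}
with $G(0)=\bar c_0\delta$ and $\ell(0)=0$. This semilinear problem is locally well posed in $\X(\T)\times C(\T)$. As long as $\|G-f\|\le\frac14$ we have $\rho\ge\frac12$, so the last term of the first equation has norm at most $e^{-\Lambda t}\|Z\|$. By \eqref{gron},
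\[
\|G-f\|\le C\big(\|(\bar c_0-q_0)\delta\|+\|Z\|/\Lambda\big),
\]
where $C$ does not depend on $\eps$ or $\Lambda$. Now $\bar c_0\to q_0$ uniformly as $\eps\to0$. We can therefore fix $\eps$ small and then $\Lambda$ large so that $G$ exists on $[0,T]$ and
\begin{equation}\label{Gf}
\rho\ge\tfrac12,\qquad \sup_{[0,T]}\|G-f\|\le\eta/4,\qquad e^{-\Lambda t_0/2}\le\eta/2 .
\end{equation}
Define
\[
c'=c_0e^{-(N+\Lambda)\ell},\qquad F^0=G+(c'-\overline{c'})\delta .
\]
Since $\int c_0\,dw=1$ for all $y$, the density of $F^0$ is $\rho$. Equation \eqref{aux} becomes
\begin{equation}\label{hprime}
q'=\bar c_0e^{-N\ell},\qquad \partial_th'+\zeta\partial_xh'+N\rho h'=\overline{Q^+(F^0,F^0)} .
\end{equation}
The planar part of $F^0$ is non-negative, because $q'\ge\overline{c'}$. Iterating the second equation shows that $h'\ge0$. Hence $F^0\ge0$.

{\bf 2). The approximate solution.} Let $\Sigma\in C([0,T];\X(\T))$ solve the linear equation
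\begin{equation}\label{Sigma}
\partial_t\Sigma+(N+\Lambda)\rho\Sigma=\Lambda\overline{J(F^0,c'\delta+\Sigma)},\qquad\Sigma(0)=0 .
\end{equation}
It is non-negative and has no planar part. Applying $D_0$, we find that $D_0\Sigma+\overline{c'}\delta$ solves $\partial_tu=-N\rho u$ with datum $\bar c_0\delta$. It is therefore equal to $q'\delta$, and so $F^0=c'\delta+D_0\Sigma+h'$. Set
\[
F^\vartheta=c'\delta+D_\vartheta\Sigma+h' .
\]
This curve is bounded uniformly in $\vartheta$ and has density $\rho$. For the kernel $\tilde b=b+\Lambda b_\vartheta$, the loss term is thus $(N+\Lambda)\rho F^\vartheta$, and $c'$ solves the planar part of \eqref{two} exactly. By Lemmas \ref{thin} and \ref{graze}, uniformly on $[0,T]$ as $\vartheta\to0$,
\begin{align*}
Q^+(F^\vartheta,F^\vartheta)&=Q^+(F^0,F^0)+o(1),\\
Q^+_\vartheta(F^\vartheta,F^\vartheta)&=\rho h'+D_\vartheta J(F^0,c'\delta+\Sigma)+o(1).
\end{align*}
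Moreover $\Tr(t)D_\vartheta=D_\vartheta\Tr(\vartheta t)$. So, up to $o(1)$, the transport may be inserted in the integrated form of \eqref{Sigma} after $D_\vartheta$ has been applied. Adding the result to the mild form of \eqref{hprime}, we see that the remainder of $F^\vartheta$ for \eqref{two} tends to $0$.

The bilinear constant is at most $C(N+\Lambda)$, whatever $\vartheta$. By Lemma \ref{stab}, $F$ exists on $[0,T]$ for small $\vartheta$, and $\|F-F^\vartheta\|\to0$ uniformly.

{\bf 3). Conclusion.} For $\phi\in\mathcal P$ we have $\langle\overline{F^\vartheta},\phi\rangle\to\langle G,\phi\rangle$ uniformly. The planar mass of $F^\vartheta$ is $e^{-(N+\Lambda)\ell}$, which does not depend on $y$ and is at most $e^{-\Lambda t/2}$. Finally, $\overline{c'}\delta+D_\vartheta\Sigma$ is non-negative and has mass $m_G$, so
\[
\|\overline{F^\vartheta}-f\|_{TV}\le 2m_f+2\|G-f\|.
\]
With \eqref{Gf}, this proves \eqref{P1} and \eqref{P2}. \qed

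\head{The case of soft potentials.}
Now the particles leave the plane through collisions at relative speed of order $\eps$. We need the following decay estimate, in which the exponent is larger than $\frac12$.

\begin{lemma}\label{loss}
Let $\gamma<0$, and let $a(\tau,u)$, $u\in\D$, solve
\[
\partial_\tau a=-a\big(\nu[a\delta]+\omega\big),\qquad a(0)=\psi,
\]
where $\omega\ge0$ and $\sup_u\int\omega\,d\tau\le K$. Then
\[
\int a\,du\le\frac C{1+\tau},\qquad\|a\|_\infty\le\frac{C_K}{(1+\tau)^{3/4}} .
\]
\end{lemma}

\begin{proof}
Let $m=\int a\,du$. On $\D$ we have $\nu[a\delta]\ge2^\gamma Nm$. Hence $m'\le-2^\gamma Nm^2$, which gives the first bound.

The function $\Phi=\int_0^\tau\nu[a\delta]$ is the convolution of $|u|^\gamma$ with a non-negative measure, and $e^{-K}\psi e^{-\Phi}\le a\le\psi e^{-\Phi}$. Given $u_0\in\D$, take the probability measure $\pi$ of Lemma \ref{riesz}. By Jensen's inequality,
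\[
\frac43\Phi(u_0)\ge\int\Phi\,d\pi\ge-\log\int e^{-\Phi}d\pi\ge-\log(Ce^Km).
\]
Thus $a(\tau,u_0)\le C_Km^{3/4}$.
\end{proof}

We prove Proposition \ref{step} by letting $\eps\to0$. Let $R$ be a constant, to be fixed in step 3, and let $[0,T']\subset[0,T]$ be an interval on which $F=c\delta+H$ exists and $\|H\|\le R$. The constants and the $o(1)$ terms below may depend on $R$, but not on $T'$.

{\bf 1). The planar part.} Write
\[
c(t,x,y,w)=\eps^{-2}a\Big(\eps^\gamma t,\ \frac{w-W(x,y)}\eps;\ x,y\Big).
\]
For fixed $(x,y)$, the function $a$ solves the equation of Lemma \ref{loss} with $\omega=\eps^{-\gamma}\nu[H]$. We have $0\le\omega\le NR\eps^{-\gamma}$, so we may take $K=NRT$. Since $W$ has law $q_0$, it follows from \eqref{embed} that
\begin{equation}\label{cbar}
\|\bar c\delta\|\le C(1+\eps^\gamma t)^{-3/4},\qquad \int_0^{T'}\|\bar c\delta\|\,dt=o(1).
\end{equation}
Let $a_0$ be the solution with $\omega=0$, and $m_0=\int a_0\,du$. By Gronwall's lemma, $\sup_{x,y}\|a-a_0\|_\infty=o(1)$ on bounded intervals of $\tau$. Combining this with Lemma \ref{loss}, we obtain
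\begin{gather}
\sup_{t,x,y}|m_F-m_0(\eps^\gamma t)|=o(1),\label{mass}\\
\int_0^{\eps^\gamma T'}\sup_{x,y}\|a-a_0\|_\infty\big(\|a\|_\infty+\|a_0\|_\infty\big)\,d\tau=o(1).\label{aa}
\end{gather}

{\bf 2). The gas which leaves the plane.} For $\kappa\in L^1(\R^3)$ supported in $\{|v|\le2\}$, put $\kappa^\flat(\zeta)=\int\kappa(u,\zeta)\,du$ and
\[
M_\eps\kappa=\int_\T\eps^{-3}\kappa\Big(\frac{v-(W(x,y),0)}\eps\Big)dy=\int\eps^{-1}\kappa\Big(u,\frac\zeta\eps\Big)q_0(x,w-\eps u)\,du .
\]
By \eqref{embed} and the uniform continuity of $q_0$, for $0\le t\le T$,
\begin{equation}\label{M}
\|M_\eps\kappa\|\le C\|\kappa\|_{L^1},\qquad\|\Tr(t)M_\eps\kappa-D_\eps(q_0\kappa^\flat)\|\le o(1)\|\kappa\|_{L^1}.
\end{equation}
The equation for $H$ is
\[
\partial_tH+\zeta\partial_xH=Q(H,H)+S+E,\qquad S=\overline{Q^+(c\delta,c\delta)},\qquad\|E\|\le CR\|\bar c\delta\| .
\]
Let $\Gamma(\tau)=Q^+(a_0\delta,a_0\delta)$ and $\kappa_*=Q^+(1_\D\delta,1_\D\delta)$. These are integrable functions supported in $\{|v|\le2\}$. By scaling and bilinearity we have, pointwise,
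\[
\big|S-\eps^\gamma M_\eps\Gamma(\eps^\gamma t)\big|\le\eps^\gamma\sup_{x,y}\Big(\|a-a_0\|_\infty\big(\|a\|_\infty+\|a_0\|_\infty\big)\Big)M_\eps\kappa_* .
\]
By \eqref{aa} and \eqref{M}, the left side is $o(1)$ in $L^1([0,T'];\X)$.

Gain and loss have the same mass, so $\int\Gamma\,dv=-m_0'$. Hence $\kappa_\tau=\int_\tau^\infty\Gamma$ has mass $m_0(\tau)$, and $\kappa_0$ is a probability density. Put $r(t)=M_\eps\kappa_{\eps^\gamma t}$. Then $\|r(t)\|\le C(1+\eps^\gamma t)^{-1}$, and \eqref{M} gives
\[
\int_0^t\Tr(t-\tau)S(\tau)\,d\tau=\Tr(t)r(0)-r(t)+o(1).
\]
We also have $\int_0^T\|r\|\,dt=o(1)$. Together with \eqref{cbar}, this shows that the curve $H+r$, whose initial value is $r(0)$, has remainder $o(1)$ for the equation \eqref{eq}.

{\bf 3). Comparison with $f$.} Let
\[
f_\eps=D_\eps(q\kappa_0^\flat)+h .
\]
By \eqref{planar}, $q$ is continuous and has a fixed compact support, so $f_\eps$ is bounded uniformly in $\eps$. By \eqref{M}, $f_\eps(0)=r(0)+o(1)$.

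We claim that $f_\eps$ also has remainder $o(1)$. Indeed, Lemma \ref{thin} allows us to replace $f$ by $f_\eps$ in the terms $Q^+(f,f)$ and $\nu[f]$. On the support of the layer we have $|\zeta|\le2\eps$. By uniform continuity, we may there insert the transport in the integrated equation for $q$, and evaluate $\nu[f]$ at $(w,\zeta)$ instead of $(w,0)$. This proves the claim.

Now fix $R=1+\sup_{\eps\le1,\,t\le T}(\|f_\eps\|+\|r\|)$, which is finite and does not involve $F$. By \eqref{gron},
\begin{equation}\label{Hr}
H+r=f_\eps+o(1)\quad\text{on }[0,T'] .
\end{equation}
For small $\eps$ this gives $\|H\|\le R-\frac12$. Since $0\le c\le c_0$, a continuity argument shows that $F$ exists on $[0,T]$ and that \eqref{Hr} holds there.

{\bf 4). Conclusion.} We have $\bar F=f_\eps+\bar c\delta-r+o(1)$. Let $\phi\in\mathcal P$. By \eqref{mass}, both $\langle\bar c\delta,\phi\rangle$ and $\langle r,\phi\rangle$ are equal to $m_0(\eps^\gamma t)\langle q_0\delta,\phi\rangle+o(1)$. Also $\langle f_\eps-f,\phi\rangle=o(1)$. Together with \eqref{mass}, this gives \eqref{P1}. For $t\ge t_0$, the masses of $c$ and $r$ are $o(1)$, and $\|f_\eps-f\|_{TV}\le2m_f$. This gives \eqref{P2}, and Proposition \ref{step} is proved. \qed

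\head{Return to one space variable.}
We now realize the variable $y$ as $kx$, with $k$ a large integer.

\begin{corollary}\label{cor}
Suppose that $\|U\|_\infty+2A\le R_0$, and let $\eta,t_0>0$. There are $\eps$ and $\tilde b$ as in Proposition \ref{step}, and $k\in\mathbb N$, with the following property. The mild solution $\tilde f$ of \eqref{eq}, with kernel $\tilde b$ and datum
\[
\psi_\eps(w-\tilde U(x))\,\delta,\qquad\tilde U(x)=U(x)+AP(kx),
\]
exists on $[0,T]$. For all $x$ and all $\phi\in\mathcal P$ it satisfies
\begin{equation}\label{C1}
|\rho_{\tilde f}-\rho_f|\le\eta,\qquad|\langle\tilde f-f,\phi\rangle|\le\eta+C(R_0)A\qquad\text{for }0\le t\le T,
\end{equation}
and, for $t_0\le t\le T$,
\begin{equation}\label{C2}
|\langle\tilde f-f,\phi\rangle|\le\eta,\qquad m_{\tilde f}\le\eta,\qquad\|\tilde f-f\|_{TV}\le\eta+2m_f .
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{step} with a small $\eta'$ in place of $\eta$. In $\X(\T^2)$, with the kernel $\tilde b$, consider
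\[
\partial_tF_k+\zeta(\partial_x+k\partial_y)F_k=Q(F_k,F_k),\qquad F_k(0)=c_0\delta .
\]
Its transport group $\Tr_k$ agrees with $\Tr$ on the range of $\Pi$. So the remainder of $F$ for this equation is
\[
-\int_0^t\Tr_k(t-\tau)(1-\Pi)Q(F,F)\,d\tau .
\]
The curve $(1-\Pi)Q(F,F)$ has no planar part and has mean zero in $y$. It is therefore a uniform limit, in $\X$, of finite sums of terms
\[
\alpha(\tau)e^{2\pi i(lx+ny)}g(v),\qquad n\ne0,\quad\alpha\in C^1,\quad g\in C_c(\{\zeta\ne0\}).
\]
For each such term, an integration by parts in $\tau$ shows that the integral is $O(1/k)$. Hence the remainder tends to $0$ as $k\to\infty$. By Lemma \ref{stab}, $F_k$ exists on $[0,T]$ for large $k$ and tends to $F$.

The restriction $\tilde f(t,x)=F_k(t,x,kx)$ solves \eqref{eq} with the required datum, and
\[
\tilde f=\bar F+\big(c|_{y=kx}-\bar c\big)\delta+o(1).
\]
The functions $c$ and $\bar c$ are supported in $\{|w-U(x)|\le2A\}$. Their masses are at most $1$ and differ by at most $\eta'$. For $t\ge t_0$ these masses are at most $\eta'$. So \eqref{C1} and \eqref{C2} follow from \eqref{P1} and \eqref{P2}, if $\eta'$ is small and $k$ is large.
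\end{proof}

\section{The proof of the main Theorem}\label{S5}

For a kernel satisfying \eqref{B}, set
\[
\mathcal K\phi(v,v_*)=\frac12\int_{\mathbb S^2}B\,\big(\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)\big)\,d\sigma,
\]
with $\mathcal K\phi=0$ when $v=v_*$. Since $v'-v=v_*-v'_*$ has length $|z|\sin(\theta/2)$, we have
\begin{equation}\label{K}
|\mathcal K\phi|\le C\|\nabla_v^2\phi\|_\infty|z|^{2+\gamma}\int_{\mathbb S^2}\theta\, b\,d\sigma .
\end{equation}

\begin{definition}\label{def}
A Borel family $f(t,x)$ of non-negative measures on $\R^3$ is a weak solution of \eqref{eq} on $[0,T]$ if $\sup_{t,x}\int\langle v\rangle^4f(t,x,dv)<\infty$ and, for every $t\in[0,T]$,
\begin{equation}\label{weak}
\int_\T\langle f(t)-f_0,\phi\rangle\,dx=\int_0^t\!\!\int_\T\Big(\langle f,\zeta\partial_x\phi\rangle+\langle f\otimes f,\mathcal K\phi\rangle\Big)dx\,d\tau
\end{equation}
for all $\phi\in C^2(\T\times\R^3)$ such that $\nabla_v^2\phi$ and $\langle v\rangle^{-2}\partial_x\phi$ are bounded.
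\end{definition}

The choices $\phi=\alpha(x)$, $\alpha(x)v_i$ and $\alpha(x)|v|^2$ give the local conservation laws. The flow \eqref{cold} is a weak solution, and so is every non-negative mild solution in $\X(\T)$.

\head{Construction of the heated solution.}
We prove Theorem \ref{main}. Take $A_0=\eta/2$, and let $f^0$ be the mild solution with kernel $b_0$ and datum $\psi_{A_0}(w-U_0(x))\delta$. Choose $T>0$ so that $f^0$ exists on $[0,T]$ and $|\rho_{f^0}-1|\le\eta/2$. Fix $t_0>0$, and put
\[
\eta_j=2^{-j-1}\eta,\qquad t_j=2^{-j}t_0,\qquad R_0=\|U_0\|_\infty+4A_0 .
\]
For $j\ge1$ we apply Corollary \ref{cor} to $f^{j-1}$, with the parameters $\eta_j$ and $t_j$. This gives $A_j\le\min(\eta_j,A_{j-1}/2)$, a profile
\[
U_j(x)=U_{j-1}(x)+A_{j-1}P(k_jx),
\]
a bounded kernel $b^{(j)}$, and a solution $f^j$ on $[0,T]$ with datum $\psi_{A_j}(w-U_j(x))\delta$. The induction can be continued, since
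\[
|\rho_{f^j}-1|\le\frac\eta2+\sum_{i=1}^j\eta_i\le\eta\le\frac14,\qquad \|U_j\|_\infty+2A_j\le R_0 .
\]
The profiles converge uniformly to a continuous $U$, and $\|U-U_0\|_\infty\le2A_0=\eta$.

If $\gamma<0$, all the kernels are equal to $b_0$. If $\gamma=0$, then $b^{(j)}=b^{(j-1)}+\Lambda_jb_{\vartheta_j}$ with $\Lambda_j\ge1$. As $\vartheta_j$ is chosen after $\Lambda_j$, we may require that
\[
2\vartheta_j\le\min(\eta,\vartheta_{j-1}),\qquad\Lambda_j\|\chi\|_\infty\vartheta_j^{-1}\le(2\vartheta_j)^{-1-2s},
\]
where $\vartheta_0=1$. The kernels $b_{\vartheta_j}$ then have disjoint supports. So $b=\lim b^{(j)}$ has the properties listed in (M), and $\int\theta\,(b-b^{(j)})\,d\sigma\to0$ because $s<\frac12$.

By \eqref{C1} and $\sum(\eta_j+A_j)<\infty$, the fourth moments of $f^j$ are bounded uniformly in $j$, $t$ and $x$. By \eqref{C2}, for $j\ge2$ and $t\ge t_{j-1}$,
\[
\|f^j-f^{j-1}\|_{TV}\le\eta_j+2\eta_{j-1},\qquad m_{f^j}\le\eta_j .
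\]
Hence $f^j$ converges in total variation to a limit $f$, uniformly on compact subsets of $]0,T]\times\T$. Each $f^j$ is continuous in $(t,x)$ for this norm, and the planar masses tend to $0$. Therefore $f\in C(]0,T]\times\T;L^1(\R^3))$. Moreover $|\rho_f-1|\le\eta$, and $f$ has bounded fourth moments.

We set $f(0,x)=\delta_{V(x)}$ and pass to the limit in \eqref{weak}. The data $f^j(0,x)$ are probability measures supported within distance $A_j$ of $(U_j(x),0)$, so their contribution converges to that of \eqref{cold}. The functions $\phi$, $\zeta\partial_x\phi$ and $\mathcal K\phi$ grow at most cubically in each velocity. By the bound on the fourth moments, the other integrands thus converge for each positive time, and they are uniformly bounded. The change of kernel is controlled by \eqref{K}. By dominated convergence, $f$ is a weak solution, and Theorem \ref{main} is proved. \qed

\head{The proof of Remark \ref{fast}.}
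We repeat the construction with $U_0=0$ and $A_0=2$. By uniqueness, $f^0$ does not depend on $x$. It has density $1$ and momentum $0$ on an interval $[0,T]$ which depends only on $\gamma$ and $b_0$. For $t\ge t_0$, summing \eqref{C2} gives $|\int vf\,dv|\le\sqrt3\sum_{j\ge1}\eta_j\le\eta$. Finally,
\[
\int_\T|U_1|^2dx=4\int|u|^2\psi\,du=\frac43,\qquad\|U-U_1\|_\infty\le2A_1\le\frac18,
\]
and hence $\int|U|^2dx\ge1$. \qed

\head{Uniqueness of the cold solution.}
We prove Proposition \ref{unique}. Let $f$ be a weak solution with datum \eqref{cold}.

(i) Take $\phi=\alpha(n\zeta)\Psi(x,w)$ in \eqref{weak}, where $\alpha$ and $\Psi$ are smooth and compactly supported and $\alpha(0)=1$. Let $n\to\infty$. The transport term tends to $0$. Since $b$ is integrable and $\gamma\ge0$, the other terms converge by dominated convergence. So \eqref{weak} holds for $\phi=1_{\{\zeta=0\}}\Psi(x,w)$, without the transport term. Both sides are integrals of $\Psi$ against finite signed measures, so the identity extends to all bounded Borel functions $\Psi$.

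Let $n_0(t,x)=f(t,x)(\{V(x)\})$. For a given $t$, choose $\Psi=1_{\{n_0(t,x)<1\}}1_{\{w=U(x)\}}$. Then $\mathcal K\phi$ can be negative only when exactly one of $v,v_*$ is equal to $V(x)$. As $n_0$ is bounded, we obtain
\[
\int_\T(1-n_0(t))_+\,dx\le C\int_0^te(\tau)\,d\tau,\qquad e(\tau)=\int_\T\int_{v\ne V(x)}\langle v\rangle^2f(\tau,x,dv)\,dx .
\]
On the other hand, conservation of mass and energy gives
\[
e(t)=\int_\T(1-n_0(t))\langle V\rangle^2dx\le C\int_\T(1-n_0(t))_+\,dx .
\]
By Gronwall's lemma, $e=0$ and $n_0\ge1$ almost everywhere. The total mass is $1$, so $f(t,x)=\delta_{V(x)}$ for almost every $x$.

(ii) Let $U_n$ be mollifications of $U$, and take $\phi_n=|w-U_n(x)|^2+\zeta^2$. Then $\mathcal K\phi_n=0$ and $|\zeta\partial_x\phi_n|\le\|U'\|_\infty\phi_n$. Therefore
\[
\int_\T\langle f(t),\phi_n\rangle\,dx\le e^{t\|U'\|_\infty}\|U-U_n\|_{L^2}^2\longrightarrow0 .
\]
So $f(t,x)$ is concentrated at $V(x)$. The mass flux vanishes, and hence $\rho_f=1$. \qed

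\section{Appendix}

We give here the three facts used above.

\head{The curve $P$.}
Hilbert's curve is a continuous map from $[0,1]$ onto $[0,1]^2$ which sends Lebesgue measure to Lebesgue measure \cite{Sagan}. Running through it forwards and then backwards gives a map on $\T$ with the same properties. To obtain $P$, we compose this map with
\[
(a_1,a_2)\mapsto\big(1-\sqrt{1-a_1}\big)^{1/2}(\cos2\pi a_2,\sin2\pi a_2).
\]
The image measure is $\psi\,du$, because the disc of radius $r$ has $\psi$-measure $1-(1-r^2)^2$.

\head{Images of measures.}

\begin{lemma}\label{push}
Let $O\subset\R^3$ be open and let $\Phi_n\to\Phi$ in $C^1_{loc}(O;\R^3)$, where $\Phi$ is a diffeomorphism onto its image. If $\mu\in L^1(O)$, the images of $\mu$ under $\Phi_n$ converge in total variation to its image under $\Phi$.
\end{lemma}

\begin{proof}
Taking images does not increase total variation. By density and a partition of unity, we may assume that $\mu$ is continuous and supported in a small ball. For large $n$, $\Phi_n$ is a diffeomorphism on a fixed neighbourhood of this ball. The image densities $(\mu/|\det\nabla\Phi_n|)\circ\Phi_n^{-1}$, extended by zero, have bounded supports and converge uniformly.
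\end{proof}

\head{Averages of Riesz kernels.}

\begin{lemma}\label{riesz}
Let $-2<\gamma<0$. There is $C>0$ such that for every $u_0\in\D$ one can find a probability measure $\pi\le C\psi\,du$ with
\[
\int|u-u'|^\gamma\pi(du)\le\frac43|u_0-u'|^\gamma\qquad\text{for all }u'\in\R^2 .
\]
\end{lemma}

\begin{proof}
For $r=2^{-j}$, let $\pi_j$ be the image of $\psi\,du$ under $u\mapsto u_0+r(u-u_0)$. The function $\psi$ is concave and non-negative on $\D$. Hence $\psi(u_0+r(u-u_0))\ge r\psi(u)$, and so $\pi_j\le r^{-3}\psi\,du$.

Put $d=|u_0-u'|>0$ and $I_j=\int|u-u'|^\gamma\pi_j(du)$. The measure $\pi_j$ has density at most $r^{-2}$ and is supported within distance $2r$ of $u_0$. Thus $I_j\le C_1r^\gamma$, and also $I_j\le(d-2r)^\gamma$ when $2r<d$. It follows that $I_j\le C_2d^\gamma$ for all $j$. It also follows that $I_j\le\frac76d^\gamma$ unless $C_3^{-1}\le r/d\le C_3$, and this excludes at most $C_4$ values of $j$. These constants depend only on $\gamma$. We take $\pi=\frac1n\sum_{j=1}^n\pi_j$ with a fixed $n\ge6C_2C_4$.
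\end{proof}

\end{document}
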